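\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\rme}{\mathrm e}

\begin{document}
\title{A finite Toda representation of the box-ball system\\ with arbitrary capacities and its general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite Toda representation is derived for the box-ball system with several kinds of balls, site-dependent box capacities and a time-dependent carrier capacity. No inequality between the capacities is assumed. For one kind of ball, the sizes of the solitons and gaps are shown to obey a closed equation if no box exceeds the carrier by more than one in capacity, and this bound is shown to be sharp. The Toda variables of every orbit are expressed by ultradiscrete limits of determinants. For one kind of ball, the limits are evaluated in closed form and $N$ conserved quantities are given for states with $N$ solitons.
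\end{abstract}

\section{Introduction}

In the box-ball system (BBS) of Takahashi and Satsuma \cite{TS90}, finitely many balls move along an infinite row of boxes. Its Euler representation, which records the content of each box, is an ultradiscrete KdV equation \cite{TTMS}. Nagai, Takahashi and Tokihiro \cite{NTT} found a second description. The size $Q_n$ of the $n$th block of balls (soliton) and the size $E_n$ of the gap in front of it on the left obey the ultradiscrete Toda equation
\begin{equation}\label{eq:uToda}
 Q'_n=\min\Bigl(E_{n+1},\sum_{k=0}^nQ_k-\sum_{k=0}^{n-1}Q'_k\Bigr),\quad
 E'_n=E_n+Q_n-Q'_{n-1},\quad E_0=E_N=+\infty,
\end{equation}
where a prime denotes the next time step. Following \cite{M12}, we call an equation for such sizes a \emph{finite Toda representation}.

The BBS has three standard extensions: several kinds of balls, a carrier of finite capacity, and boxes of larger capacity. In the Euler representation they can be combined freely \cite{HHIKTT}. Finite Toda representations are known for several kinds of balls \cite{TNS}, for a finite carrier \cite{MT10}, and for these two together \cite{M17}, always with boxes of capacity one. Maeda \cite{M12} treated variable box capacity for one kind of ball by expanding each box into a binary word. His main theorem \cite[Theorem 3]{M12} requires the carrier to be at least as large as the boxes at the ends of the solitons. He gave a particular solution for constant box capacity, and left open whether the equation with variable capacity is integrable and is solved by determinants.

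Several related results have to be mentioned. Kuniba, Sakamoto and Yamada \cite{KSY} solved the Euler representation with variable capacity by ultradiscrete tau functions. Maeno and Tsujimoto \cite{MaT} linearized the BBS with constant capacity through a binary expansion. Maeda and Tsujimoto \cite{MT13} found Hankel determinant solutions of a nonautonomous discrete modified KdV lattice. That lattice lifts the equation of \cite{M12} when the capacities follow a special pattern, which orbits of the BBS do not follow in general (Remark \ref{rem:mKdV}).

The purpose of this paper is to remove the restrictions of \cite{M12} and to solve the resulting equation. We obtain the following results.
\begin{itemize}
\item A finite Toda representation holds for all three extensions at once, with arbitrary box capacities $\Delta_j$ and carrier capacity $M$ (Theorem \ref{th:main}).
\item This representation involves the position of each end of a soliton inside its box. These positions can be discarded if $\Delta_j\le M+1$. For every constant capacity $\Delta\ge M+2$, no equation without them exists (Theorem \ref{th:sharp}).
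\item For all capacities and every initial state, the Toda variables are given by ultradiscrete limits of determinants (Theorems \ref{th:red} and \ref{th:det}).
\item For one kind of ball, which is the setting of \cite{M12}, we give the general solution in closed form and $N$ conserved quantities in the Toda variables (Theorems \ref{th:sol} and \ref{th:cons}).
\end{itemize}

The paper is organized as follows. In section \ref{sec:euler}, we recall the Euler representation. In section \ref{sec:exp}, we extend the expansion map to several kinds of balls and compute the effect of exchanging two boxes. In section \ref{sec:toda}, we derive the finite Toda representation. In section \ref{sec:red}, we relate its variables to those of the BBS with capacity one. In section \ref{sec:sol}, we construct the general solution and the conserved quantities. Section \ref{sec:concl} contains concluding remarks.

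\section{Euler representation of the BBS with three extensions}\label{sec:euler}

Let $r\ge1$ be the number of kinds of balls. The \emph{content} of a box of capacity $\Delta\ge1$ is a vector $u=(u_a)$ of nonnegative integers with sum $\Delta$, indexed by $a\in\Z/(r+1)\Z$. Here $u_0$ counts vacancies and $u_a$, $a\ne0$, counts balls of kind $a$. We write $x_+=\max(x,0)$. All congruences are modulo $r+1$.

Suppose that a box of capacity $M$ and content $z$ stands to the left of a box of capacity $\Delta$ and content $u$. Their \emph{exchange} produces a box of capacity $\Delta$ and content $u'$, followed by a box of capacity $M$ and content $z'$, where
\begin{equation}\label{eq:R}
 u'_a=u_a+\Phi_a-\Phi_{a-1},\quad z'_a=z_a+u_a-u'_a,\quad
 \Phi_a=\min_{0\le k\le r}\Bigl(\sum_{i=0}^{k-1}z_{a-i}+\sum_{i=k+1}^ru_{a-i}\Bigr).
\end{equation}
This is the combinatorial $R$ of type $A^{(1)}_r$, with the letters numbered in reverse order. We use its following properties \cite{HHIKTT,FOY,IKT}:
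\begin{itemize}
\item $u'$ and $z'$ are nonnegative;
\item a second exchange undoes the first, and the exchange is the identity if $M=\Delta$;
\item the Yang--Baxter relation holds for three adjacent boxes.
\end{itemize}
Exchanges therefore define an action of the symmetric group, and we have:
\begin{quote}
(P) After any sequence of exchanges in a given finite row of boxes, the contents depend only on the final sequence of capacities.
\end{quote}

Fix capacities $\Delta_j\ge1$, $j\in\Z$. A \emph{state} assigns a content to each box, with finitely many balls in total. The time evolution $T_M$ moves an empty box of capacity $M$, the carrier, from the far left to the far right by exchanges. The carrier ends up empty, and $T_M$ is invertible (see Lemma \ref{lem:empty}). An infinite carrier is covered by taking $M$ large. An orbit is a sequence $u^{(t)}=T_{M_t}u^{(t-1)}$. For $r=1$, \eqref{eq:R} reads
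\[
 u'_1=\min(\Delta-u_1,z_1)+(z_1+u_1-M)_+,
\]
which is the rule of Takahashi and Matsukidaira \cite{TM} used in \cite{M12}.

\section{Expansion map and the exchange of two boxes}\label{sec:exp}

A \emph{word based at} $h\in\Z$ is a nondecreasing finite sequence of integers in $[h,h+r]$. For each content $u$ and each $h$, there is exactly one word based at $h$ which has $u_a$ letters congruent to $a$ for every $a$.

We expand a state from left to right. Put $h_j=0$ for $j\ll0$, write box $j$ as a word based at $h_j$, and let $h_{j+1}$ be the last letter of this word. We call $h_j$ the \emph{height} at the left edge of box $j$. Let $s_0=0$ and $s_{j+1}=s_j+\Delta_j$, and place the word of box $j$ on the \emph{segments} $s_j,\dots,s_{j+1}-1$. This gives a nondecreasing sequence $(V_p)_{p\in\Z}$. It equals $0$ far to the left and a multiple $\ol N=(r+1)N$ of $r+1$ far to the right. We call $N$ the number of solitons and assume $N\ge1$.

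For $0\le l<\ol N$ we use the following variables:
\begin{itemize}
\item $X_l=\min\{p: V_p>l\}$: the position of the $l$th \emph{boundary};
\item $L_l=X_{l+1}-X_l$, for $l<\ol N-1$: the length of the run of the letter $l+1$;
\item $b_l$: the box containing the segment $X_l$, so that $b_l=j$ if and only if $h_j\le l<h_{j+1}$;
\item $\kappa_l=\Delta_{b_l}$ and $O_l=X_l-s_{b_l}$: the capacity of this box and the offset in it.
\end{itemize}
The $X_l$ determine the state, and a box contains at most $r$ boundaries. For $r=1$, the sequence $V_p\bmod2$ is the expansion of \cite{M12}, which goes back to \cite{TS91}. In the notation of \cite{M12},
\begin{equation}\label{eq:dict}
 L_{2n}=Q_n,\quad L_{2n-1}=E_n,\quad \kappa_{2n}=K_n,\quad \kappa_{2n-1}=\Lambda_n.
\end{equation}

The next lemma is the basis of all our results.

\begin{lemma}\label{lem:ex}
Let two adjacent boxes, of capacities $M$ (left) and $\Delta$ (right), be expanded starting from an arbitrary height $\alpha$. Let $\beta$ and $\gamma$ be the heights at the middle and right edges. For $k\in\Z$, let $y_k$ be the number of letters $\le k$ in the resulting word of length $M+\Delta$. Put
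\begin{gather*}
 I=\{m:\alpha+r\le m<\gamma\},\qquad w_m=y_m-y_{m-r},\\
 \Gamma_l=\max\bigl(\{0\}\cup\{M-w_m:m\in I,\ m\le l\}\cup\{\Delta-w_m:m\in I,\ m>l\}\bigr).
\end{gather*}
After the exchange, the expansion starting from $\alpha$ again ends at the height $\gamma$, and its number of letters $\le k$ is
\begin{equation}\label{eq:ex}
 y'_k=y_k-\Gamma_{k+r}+\Gamma_{k-1}.
\end{equation}
\end{lemma}

For $\alpha\le k<\gamma$, the number $y_k$ is the position of the $k$th boundary, measured from the left edge of the two boxes. For all other $k$, \eqref{eq:ex} gives $y'_k=y_k$. If $I$ is empty, the word does not change at all.

\begin{proof}
Define $y'_k$ by \eqref{eq:ex}. We have $\alpha\le\beta\le\alpha+r$ and $\beta\le\gamma\le\beta+r$. Hence $|I|\le r$, and
\[
 y_{m-r}<M\le y_m<M+\Delta\qquad(m\in I).
\]
Put $w=\min_{m\in I}w_m$, with $w=+\infty$ if $I$ is empty. Then $\Gamma_l=\Gamma_-:=(\Delta-w)_+$ for $l<\alpha+r$, and $\Gamma_l=\Gamma_+:=(M-w)_+$ for $l\ge\gamma-1$.

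\emph{Step 1: $y'$ counts the letters of a word.} The number $c_m=\Gamma_m-\Gamma_{m-1}$ vanishes for $m\notin I$. We claim that
\begin{equation}\label{eq:bounds}
 -(y_{m+1}-y_m)\le c_m\le y_{m-r}-y_{m-r-1}\qquad(m\in I).
\end{equation}
The only term of $\Gamma_m$ that is absent from $\Gamma_{m-1}$ is $M-w_m$, and
\[
 M-w_m-(y_{m-r}-y_{m-r-1})=M-y_m+y_{m-r-1}.
\]
This is at most $M-w_{m-1}$ if $m-1\in I$, and at most $0$ if $m=\alpha+r$. This proves the upper bound. The only term of $\Gamma_{m-1}$ that is absent from $\Gamma_m$ is $\Delta-w_m$, and
\[
 \Delta-w_m-(y_{m+1}-y_m)=\Delta-y_{m+1}+y_{m-r}.
\]
This is at most $\Delta-w_{m+1}$ if $m+1\in I$, and negative if $m=\gamma-1$. This proves the lower bound. The bound is strict for $m=\gamma-1$, because $y_\gamma>y_{\gamma-1}$.

Now $y'_k-y'_{k-1}=y_k-y_{k-1}-c_{k+r}+c_{k-1}$, and at most one of $k+r$ and $k-1$ lies in $I$. By \eqref{eq:bounds}, $y'$ is the counting function of a nondecreasing word $V'$ of length $M+\Delta$, with letters $\ge\alpha$ and last letter $\gamma$. This word arises from the old one by turning $c_m$ letters $m-r$ into $m+1$, or conversely if $c_m<0$. So the total content is unchanged.

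\emph{Step 2: $V'$ is an expansion.} We claim that $y'_{\alpha+r}\ge\Delta$ and $y'_{\gamma-r-1}<\Delta$. This is clear if $I$ is empty. Otherwise, for both indices $k$,
\[
 y'_k=y_k-\Gamma_++\Gamma_-=y_k+\max(\Delta,w)-\max(M,w).
\]
For $k=\alpha+r$ we have $y_k\ge M$ and $y_k\ge w_k\ge w$, which gives the first inequality. For $k=\gamma-r-1$ we have $y_k+\Delta<M+\Delta$ and $y_k+w\le y_{\gamma-1}<M+\Delta$, which gives the second.

Thus the first $\Delta$ letters of $V'$ form a word based at $\alpha$, whose last letter $\beta'$ is at least $\gamma-r$. The remaining $M$ letters therefore form a word based at $\beta'$.

\emph{Step 3: the first $\Delta$ letters have content $u'$.} Put $U'(k)=u'_\alpha+\dots+u'_k$. It remains to show that
\begin{equation}\label{eq:goal}
 U'(k)=\min(y'_k,\Delta)\qquad(\alpha\le k<\alpha+r).
\end{equation}
Define $Z,U\colon\Z\to\Z$ by $Z(k)-Z(k-1)=z_k$, $U(k)-U(k-1)=u_k$ and $Z(\alpha-1)=U(\beta-1)=0$. Put
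\[
 d_m=Z(m-r)-U(m),\qquad D_k=\max(d_k,\dots,d_{k+r}).
\]
Equation \eqref{eq:R} gives $U(k)+\Phi_k=Z(k)-D_k$, and hence
\begin{equation}\label{eq:Uprime}
 U'(k)=Z(k)-D_k+D_{\alpha-1}.
\end{equation}
We have $d_{m+r+1}=d_m+M-\Delta$. The interval $\beta-1\le m\le\beta+r$ splits into three ranges:
\begin{itemize}
\item[(a)] for $\beta-1\le m<\alpha+r$, $d_m=-U(m)$ is nonincreasing and $d_{\beta-1}=0$;
\item[(b)] for $m\in I$, $d_m=M-w_m$;
\item[(c)] for $\max(\gamma,\alpha+r)\le m\le\beta+r$, $d_m=Z(m-r)-\Delta$ is nondecreasing and $d_{\beta+r}=M-\Delta$.
\end{itemize}

First let $\alpha-1\le k<\beta$, so that $Z(k)=y_k$. The indices below $\beta-1$ in $D_k$ are translates of indices of type (b) or (c). They contribute $\Delta-w_m$ for $m\in I$, $m>k+r$, and some nonpositive numbers. The other indices contribute $0$, the numbers $M-w_m$ for $m\in I$, $m\le k+r$, and, if $k+r$ is of type (c), the number $y_k-\Delta$. If $k+r$ is not of type (c), then $y_k-\Delta\le d_{k+r}\le\Gamma_{k+r}$. In both cases
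\[
 D_k=\max(\Gamma_{k+r},y_k-\Delta).
\]
In particular $D_{\alpha-1}=\Gamma_-$. Now \eqref{eq:Uprime} gives $U'(k)=\min(y'_k,\Delta+\Gamma_-)$. Since $U'(k)\le\Delta$ and $\Gamma_-\ge0$, \eqref{eq:goal} follows.

Next let $\beta\le k<\alpha+r$, so that $Z(k)=M$. The indices in $D_k$ are those of type (a) from $k$ on, all those of types (b) and (c), and translates of indices of type (a). The translates contribute at most $M-\Delta$. Thus $D_k=M-\min(y_k,w,\Delta)$, and
\[
 U'(k)=\min(y_k+\Gamma_-,\Delta),\qquad y'_k=y_k+\Gamma_--\Gamma_+.
\]
If $\Gamma_+=0$, this is \eqref{eq:goal}. If $\Gamma_+>0$, then $y'_k=y_k-M+\max(\Delta,w)\ge\Delta$, and both sides of \eqref{eq:goal} equal $\Delta$.
\end{proof}

\begin{lemma}\label{lem:empty}
Let empty boxes of arbitrary capacities pass one after another through a finite row, all from the left or all from the right. Then the row is empty after finitely many passages.
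\end{lemma}

\begin{proof}
An empty box passes through empty boxes without effect. It suffices to show that it takes a ball from the first nonempty box that it meets. If the empty box is on the left, apply Lemma \ref{lem:ex} with $\alpha=0$. Then $I$ is empty and the last letter of the word is a ball. If the empty box is on the right, take $\alpha=1$. Then $I$ is empty and the first letter is a ball.
\end{proof}

\section{Finite Toda representation for arbitrary box and carrier capacities}\label{sec:toda}

\begin{theorem}\label{th:main}
Let $r$, $M$ and the $\Delta_j$ be arbitrary positive integers, and let $u$ be a state. Put $C_m=0$ for $m<r$ and for $m\ge\ol N$. Take the boxes $j$ that contain boundaries from left to right. For the indices $m\ge r$ with $b_m=j$, define
\begin{subequations}\label{eq:main}
\begin{align}
 W_m&=\sum_{k=m-r}^{m-1}L_k+\sum_{k=m-r}^{h_j-1}C_k,\\
 I_j&=\{m\ge r: b_m=j,\ W_m\le M+O_m\},\label{eq:test}\\
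 \Gamma_{j,l}&=\max\bigl(\{0\}\cup\{M-W_m:m\in I_j,\ m\le l\}\cup\{\kappa_m-W_m:m\in I_j,\ m>l\}\bigr),\\
 C_m&=\Gamma_{j,m}-\Gamma_{j,m-1}.
\end{align}
Then $T_Mu$ has $N$ solitons, and its boundaries and run lengths are
\begin{equation}\label{eq:update}
 X'_l=X_l+M-\sum_{k=l}^{l+r}C_k,\qquad L'_l=L_l+C_l-C_{l+r+1}.
\end{equation}
\end{subequations}
\end{theorem}

Boxes without boundaries do not appear in \eqref{eq:main}. For example, take $r=2$, $M=4$ and capacities $2,3,1,2$. The expansion $12|234|6|66$ has $X=(0,1,3,4,5,5)$. We find $C=(0,0,1,0,1,2)$ and $X'=(3,4,5,5,6,7)$, so the next state is $00|012|4|56$.

For $r=1$, a box contains at most one boundary. The system becomes $C_0=C_{2N}=0$ and
\begin{equation}\label{eq:one}
\begin{gathered}
 W_m=L_{m-1}+C_{m-1},\qquad L'_l=L_l+C_l-C_{l+2},\\
 C_m=\begin{cases}\max(M,W_m)-\max(\kappa_m,W_m)&\text{if }W_m\le M+O_m,\\ 0&\text{otherwise.}\end{cases}
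\end{gathered}
\end{equation}

If instead $r$ is arbitrary and all $\Delta_j=1$, then $O_m=0$ and $W_m\ge1$ on $I_j$. Thus $\Gamma_{j,m}=\max(\Gamma_{j,m-1},M-W_m)$, where $\Gamma_{j,m-1}=C_{h_j}+\dots+C_{m-1}$. We obtain
\begin{equation}\label{eq:unit}
 C_m=\Bigl(M-X_m+X_{m-r}-\sum_{k=m-r}^{m-1}C_k\Bigr)_+\qquad(r\le m<\ol N).
\end{equation}
This describes the automaton studied in \cite{M17}.

\begin{proof}
Insert the empty carrier far to the left, shifting all boxes on its right by $M$ segments. By Lemma \ref{lem:ex}, an exchange changes only the height between the two exchanged boxes. So $N$ is preserved. When the carrier has arrived just to the left of box $j$, it starts at the segment $s_j$, and the heights at the edges of box $j$ are still $h_j$ and $h_{j+1}$. We show by induction on $j$ that the boundaries are then at
\begin{equation}\label{eq:mid}
 y_l=X_l+M-\sum_{l\le k\le l+r,\ k<h_j}C_k.
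\end{equation}
This is true for $j\ll0$.

Assume \eqref{eq:mid}, and apply Lemma \ref{lem:ex} to the carrier and box $j$, with $\beta=h_j$ and $\gamma=h_{j+1}$. For $m\ge r$ with $b_m=j$, we have $y_m=X_m+M$ and $y_m-y_{m-r}=W_m$. The set $I$ of the lemma consists of those $m\ge r$ with $b_m=j$ for which $m-r\ge\alpha$. The last condition means $y_{m-r}\ge s_j$, that is, $W_m\le M+O_m$. Hence $I=I_j$ and $\Gamma_l=\Gamma_{j,l}$.

By \eqref{eq:ex}, the exchange lowers $y_l$ by the sum of the $C_k$ with $l\le k\le l+r$ and $b_k=j$. This gives \eqref{eq:mid} for $j+1$. For $j\gg0$, \eqref{eq:mid} is \eqref{eq:update}.
\end{proof}

The offsets enter only through the test in \eqref{eq:test}. We now determine when they are needed.

\begin{theorem}\label{th:sharp}
\textup{(i)} If $\kappa_m\le M+1$ for all $m$, the condition $W_m\le M+O_m$ can be dropped from \eqref{eq:main} and \eqref{eq:one}.

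\textup{(ii)} Let $r=1$, and let all boxes have the same capacity $\Delta\ge M+2$. Then there are two states with the same $Q_n$ and $E_n$ whose images under $T_M$ have different $E_1$.
\end{theorem}

Thus, for one kind of ball and constant capacity $\Delta$, the sizes $Q_n$ and $E_n$ of the expansion obey a closed equation if and only if $\Delta\le M+1$.

\begin{proof}
(i) An index that fails the test has $W_m\ge M+1\ge\kappa_m$. Its terms in $\Gamma_{j,l}$ are nonpositive, so including them changes nothing.

(ii) Let five consecutive boxes hold
\[
 (M+1,\,0,\,0,\,\Delta,\,0)\quad\text{or}\quad(M,\,1,\,0,\,\Delta-1,\,1)
\]
balls, and let the other boxes be empty. Both states have $L=(M+1,2\Delta,\Delta)$. In the first, $O_1=O_2=O_3=0$, all $C_m$ vanish, and $E'_1=2\Delta$. In the second, $O_1=O_2=O_3=1$, $C_1=M+1-\Delta$ and $C_2=C_3=0$. Hence $E'_1=\Delta+M+1<2\Delta$.
\end{proof}

\begin{remark}
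Let $r=1$ and suppose that $K_n\le M$ and $\Lambda_n\le M$ for all $n$. Put $\ol C_n=C_{2n}+K_n$ and $\ol D_n=\min(W_{2n+1},M)$. Then $C_{2n+1}=M-\max(\Lambda_{n+1},\ol D_n)$, and \eqref{eq:one} becomes
\begin{align*}
 \ol C_n&=\min\bigl(K_n+(\max(\Lambda_n,\ol D_{n-1})-E_n)_+,\,M\bigr),&
 Q'_n&=Q_n+\ol C_n-\ol C_{n+1}-K_n+K_{n+1},\\
 \ol D_n&=\min(\ol C_n+Q_n-K_n,\,M),&
 E'_n&=E_n-\max(\Lambda_n,\ol D_{n-1})+\max(\Lambda_{n+1},\ol D_n).
\end{align*}
This is the system of \cite[Theorem 3]{M12} after elimination of its variables $\ol Q_n$ and $\ol E_n$.

That theorem states only the hypothesis $K_n\le M$, but a hypothesis on $\Lambda_n$ is also needed. Take $\Delta_1=3$, all other capacities $1$, and $M=1$ for one step. The state $1|100|0|0|1|0$ has $K_0=K_1=1$ and evolves to $0|011|0|0|0|1$. So $E'_1=3$, whereas the equations above give $2$.
\end{remark}

\section{Reduction to the case of box capacity one}\label{sec:red}

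We call a state of the BBS with all capacities equal to one a \emph{unit state}. That different capacities give conjugate systems is a consequence of the Yang--Baxter relation, and is implicit in the linearization by rigged configurations \cite{KSY,IKT}. The idea of reading a state from the carriers that cross a fixed site appears in the duality of Croydon and Sasada \cite{CS}. We use these ideas to obtain a formula for the Toda variables.

Let $u$ be a state and $j\in\Z$. Choose $A\le j\le B$ so that all balls lie in the boxes $A,\dots,B-1$. Form the row $\mathcal R$ which consists of $K$ empty boxes of capacity one, the boxes $A,\dots,B-1$, and $K$ further empty boxes of capacity one. Move the left group of unit boxes through the boxes $A,\dots,j-1$, and the right group through the boxes $B-1,\dots,j$.

By Lemma \ref{lem:empty}, for large $K$ all balls end up in the $2K$ unit boxes, which are now adjacent. Numbering these $-K,\dots,K-1$, we obtain a unit state $\eta(j)$. It does not depend on $A$, $B$ or $K$, because exchanges of empty boxes have no effect. Let $\lambda_l(j)$ be its boundaries, and put
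\begin{equation}\label{eq:Theta}
 \Theta_l(j)=\sum_{0\le k<l,\ k\equiv l}\lambda_k(j)\qquad(0\le l\le\ol N+r).
\end{equation}

\begin{theorem}\label{th:red}
\textup{(i)} For each $j$, the map $u\mapsto\eta(j)$ is a bijection from states to unit states. It preserves $N$ and commutes with every $T_M$.

\textup{(ii)} $\eta(j)=T_{\Delta_j}\eta(j+1)$.

\textup{(iii)} The boxes of the boundaries of $u$ are
\begin{equation}\label{eq:b}
 b_l=\max\{j:\Theta_{l+r+1}(j)\ge\Theta_l(j)\}.
\end{equation}
With $j=b_l$ and $h=\#\{k:b_k\le j\}$, their positions are
\begin{equation}\label{eq:X}
 X_l=s_{j+1}-\Bigl(\Bigl\lfloor\frac h{r+1}\Bigr\rfloor-\Bigl\lfloor\frac l{r+1}\Bigr\rfloor\Bigr)\Delta_j
 +\Theta_{l+r+1}(j+1)-\Theta_l(j)+\Theta_h(j)-\Theta_h(j+1).
\end{equation}
\end{theorem}

\begin{proof}
(i) Given a unit state supported in $[-K,K)$, place the empty boxes $A,\dots,j-1$ on its left and $j,\dots,B-1$ on its right, and perform the exchanges in reverse. By Lemma \ref{lem:empty}, the unit boxes become empty when $-A$ and $B$ are large. This constructs the inverse map. The height at the right end of the row is unchanged by exchanges, so $N$ is preserved.

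Now add an empty carrier at the left end of $\mathcal R$, with $B$ and $K$ large. It can be moved to the right end before or after the rearrangement. By (P), the two results agree. This is the commutation with $T_M$.

(ii) In the row that defines $\eta(j+1)$, the empty box $j$ stands just to the left of the unit boxes. Move it through all of them. The resulting sequence of capacities is that of the row defining $\eta(j)$. By (P), this proves (ii).

(iii) In the construction of $\eta(j)$, no box crosses the left edge of box $j$. Hence $h_j$ is the height of $\eta(j)$ at the left edge of its box $0$, that is,
\[
 h_j=\#\{k:\lambda_k(j)<0\}.
\]
So $h_j\le l$ if and only if $\lambda_l(j)\ge0$, which gives \eqref{eq:b}.

Next, stop the movement in (ii) halfway, when box $j$ stands between the unit boxes $-1$ and $0$. The same sequence of capacities can be reached from $\mathcal R$ without involving box $j$ in any exchange. By (P), box $j$ then has its original content, and the heights at its edges are $h_j$ and $h=h_{j+1}$. So it contains the boundaries with $b_l=j$, at the offsets $X_l-s_j$.

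Let $C_k$ be the variables \eqref{eq:unit} of the step $\eta(j+1)\mapsto\eta(j)$. Formula \eqref{eq:mid}, applied to this step at the unit box $0$, gives
\begin{equation}\label{eq:offset}
 X_l-s_j=\lambda_l(j+1)+\Delta_j-\sum_{k=l}^{h-1}C_k.
\end{equation}
Summing \eqref{eq:update} over a residue class and using $C_0=\dots=C_{r-1}=0$, we get
\[
 \Theta_i(j)-\Theta_i(j+1)=\Bigl\lfloor\frac i{r+1}\Bigr\rfloor\Delta_j-\sum_{k<i}C_k.
\]
Substituting this with $i=h$ and $i=l$ into \eqref{eq:offset} yields \eqref{eq:X}.
\end{proof}

\section{General solution for the variable box capacity case}\label{sec:sol}

Let $u^{(t)}$ be an orbit, and let $\Theta^{(t)}_l(j)$ be the function \eqref{eq:Theta} of $u^{(t)}$. By Theorem \ref{th:red}, it is enough to compute this function. We extend sums and products to negative ranges in the usual way; for example, $\sum_{i=0}^{j-1}=-\sum_{i=j}^{-1}$ for $j<0$.

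\subsection{Determinant solution}

Let $x_0,\dots,x_{\ol N-1}$ and $\mu$ be positive. Put $a_l=x_l/x_{l-r}$ for $r\le l<\ol N$, and $a_l=0$ otherwise. Consider the discrete system
\begin{equation}\label{eq:disc}
 \frac1{c_l}=1+\frac{a_l}{\mu}\,c_{l-r}\cdots c_{l-1},\qquad
 \tilde x_l=\frac{\mu x_l}{c_lc_{l+1}\cdots c_{l+r}}.
\end{equation}
Suppose that $-\epsilon\log x_l\to X_l$ and $-\epsilon\log\mu\to M$ as $\epsilon\to+0$. Then \eqref{eq:disc} turns into \eqref{eq:unit} and \eqref{eq:update}.

Let $J$ be the matrix of order $\ol N$ whose only nonzero entries are $J_{l,l+1}=1$ and $J_{l,l-r}=a_l$, with indices starting from $0$.

\begin{theorem}\label{th:det}
Let $r$, the capacities and the initial state be arbitrary. Form $J$ from $x_l=\rme^{-\lambda^{(0)}_l(0)/\epsilon}$, and put
\[
 f^{(t)}_j(p)=\prod_{i=1}^t\bigl(p+\rme^{-M_i/\epsilon}\bigr)\Big/\prod_{i=0}^{j-1}\bigl(p+\rme^{-\Delta_i/\epsilon}\bigr).
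\]
Let $\tau^{(t)}_l(j)$ be the principal minor of $f^{(t)}_j(J^{r+1})$ on the indices $\{k:0\le k<l,\ k\equiv l\}$. Then $\tau^{(t)}_l(j)>0$ and
\[
 \Theta^{(t)}_l(j)=\Theta^{(0)}_l(0)-\lim_{\epsilon\to+0}\epsilon\log\tau^{(t)}_l(j).
\]
Together with \eqref{eq:b} and \eqref{eq:X}, this solves the initial value problem of \eqref{eq:main}.
\end{theorem}

The proof uses the classical mechanism of the LR algorithm \cite{Rut}, in the form of the spectral transformations of \cite{MT13,M17}.

\begin{proof}
Equation \eqref{eq:disc} implies $\tilde a_lc_{l+1}\cdots c_{l+r}=a_lc_{l-r}\cdots c_{l-1}$. So the $c_l$ can also be computed from $\tilde x$, from right to left and without subtraction. The step $x\mapsto\tilde x$ is therefore a bijection of positive vectors, and both it and its inverse commute with the ultradiscrete limit.

Define monic polynomials by $\phi_0=1$ and $\phi_{l+1}=\zeta\phi_l-a_l\phi_{l-r}$ for $l\ge0$. For $l=(r+1)m+e$ with $0\le e\le r$, we have $\phi_l=\zeta^e\varphi_l(\zeta^{r+1})$, where $\varphi_l$ has degree $m$. The numbers $\pi_l=(-1)^m\varphi_l(-\mu)$ satisfy
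\begin{equation}\label{eq:pi}
 \pi_0=1,\qquad\pi_{l+1}=\mu^{[l\equiv r]}\pi_l+a_l\pi_{l-r},
\end{equation}
where the bracket is $1$ if $l\equiv r$ and $0$ otherwise. Hence they are positive, and $c_l=\mu^{[l\equiv r]}\pi_l/\pi_{l+1}$ solves the first equation of \eqref{eq:disc}. Thus
\begin{equation}\label{eq:rho}
 \tilde x_l=\rho_lx_l,\qquad\rho_l:=\pi_{l+r+1}/\pi_l.
\end{equation}

By the definition of $\rho_l$, the quotient $\tilde\phi_l=(\phi_{l+r+1}+\rho_l\phi_l)/(\zeta^{r+1}+\mu)$ is a monic polynomial of degree $l$. Using $\tilde a_l=a_l\rho_l/\rho_{l-r}$, we find
\[
 (\zeta^{r+1}+\mu)(\zeta\tilde\phi_l-\tilde\phi_{l+1}-\tilde a_l\tilde\phi_{l-r})
 =(a_{l+r+1}+\rho_l-\rho_{l+1}-\tilde a_l)\phi_{l+1}.
\]
Since $\pi_{l+1}\ne0$, the factor $\zeta^{r+1}+\mu$ does not divide $\phi_{l+1}$. So both sides vanish, and the $\tilde\phi_l$ are the polynomials of $\tilde x$. Also $\phi_{\ol N+i}=\zeta^i\phi_{\ol N}$ for $i\ge0$, and so $\tilde\phi_{\ol N}=\phi_{\ol N}$.

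Let $\boldsymbol\phi=(\phi_0,\dots,\phi_{\ol N-1})^{\mathsf T}$. Modulo $\phi_{\ol N}$ we have
\[
 \zeta\boldsymbol\phi=J\boldsymbol\phi,\quad
 \zeta\tilde{\boldsymbol\phi}=\tilde J\tilde{\boldsymbol\phi},\quad
 \boldsymbol\phi=\mathsf L\tilde{\boldsymbol\phi},\quad
 (\zeta^{r+1}+\mu)\tilde{\boldsymbol\phi}=\mathsf R\boldsymbol\phi,
\]
where $\mathsf L$ is unit lower triangular and $\mathsf R$ is upper triangular with diagonal entries $\rho_l$. Therefore, with $f(p)=p+\mu$,
\begin{equation}\label{eq:LR}
 f(J^{r+1})=\mathsf L\mathsf R,\qquad\tilde J=\mathsf L^{-1}J\mathsf L,\qquad\mathsf R_{l,l}=\tilde x_l/x_l.
\end{equation}
The inverse step has the same form with $f(p)=1/(p+\mu)$, because $(\tilde J^{r+1}+\mu)^{-1}=\mathsf L^{-1}\mathsf R^{-1}$. Moreover, if a second step satisfies $g(\tilde J^{r+1})=\mathsf L'\mathsf R'$, then $(gf)(J^{r+1})=\mathsf L\mathsf L'\mathsf R'\mathsf R$. So \eqref{eq:LR} holds for any composition of steps and inverse steps, with $f$ the product of the corresponding factors.

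By Theorem \ref{th:red}(i) and (ii), $\eta^{(t)}(j)$ arises from $\eta^{(0)}(0)$ by the limit of such a composition, with $f=f^{(t)}_j$. By \eqref{eq:LR}, $\tilde x_l/x_l$ is the ratio of the leading principal minors of $f(J^{r+1})$ of orders $l+1$ and $l$. The $(i,k)$ entry of this matrix vanishes unless $i\equiv k$. Hence
\[
 \tau^{(t)}_l(j)=\prod_{0\le k<l,\ k\equiv l}\tilde x_k/x_k,
\]
and the limit $\epsilon\to+0$ completes the proof.
\end{proof}

\subsection{Closed form for one kind of ball}

From now on $r=1$. For integers $P_i$ and $\xi_i$, $1\le i\le N$, and for $0\le m\le N$, $e\in\{0,1\}$, put
\begin{equation}\label{eq:tau}
 \Theta_{2m+e}[\xi]=\min_{\substack{S\subset\{1,\dots,N\}\\|S|=m}}
 \Bigl(\sum_{i\in S}(\xi_i+eP_i)+2\sum_{\substack{i,k\in S\\i<k}}\min(P_i,P_k)\Bigr).
\end{equation}

\begin{theorem}\label{th:sol}
Let the capacities $\Delta_j$ and $M_t$ be arbitrary. Choose integers $1\le P_1\le\dots\le P_N$ and $\Xi_1,\dots,\Xi_N$. Let $\Theta^{(t)}_l(j)$ be \eqref{eq:tau} evaluated at
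\[
 \xi_i=\Xi_i+\sum_{k=1}^t\min(P_i,M_k)-\sum_{k=0}^{j-1}\min(P_i,\Delta_k).
\]
For $0\le l<2N$, put $j=\max\{i:\Theta^{(t)}_{l+2}(i)\ge\Theta^{(t)}_l(i)\}$ and
\[
 X^{(t)}_l=\Theta^{(t)}_{l+1}(j)-\Theta^{(t)}_l(j)+\Theta^{(t)}_{l+2}(j+1)-\Theta^{(t)}_{l+1}(j+1)
 +\begin{cases}s_{j+1}&\text{if $l$ is even},\\ s_j&\text{if $l$ is odd}.\end{cases}
\]
Then the $X^{(t)}_l$ are the boundaries of an orbit, and $j=b^{(t)}_l$. Thus
\[
 Q^{(t)}_n=X^{(t)}_{2n+1}-X^{(t)}_{2n},\qquad E^{(t)}_n=X^{(t)}_{2n}-X^{(t)}_{2n-1}
\]
solve \eqref{eq:one}. Every orbit with $N$ solitons is obtained in this way.
\end{theorem}

For capacity one, solutions of the form \eqref{eq:tau} are well known \cite{NTT,MT10}. The first half of the proof is a version of the 10-elimination of \cite{MIT}.

\begin{proof}
Put $\lambda_l=\Theta_{l+2}[\xi]-\Theta_l[\xi]$. We first show that the sequences $\lambda$ obtained from data with all $P_i\ge1$ are exactly the strictly increasing integer sequences of length $2N$. These are the boundaries of the unit states. Consider two operations on data with $P_i\ge0$.
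\begin{itemize}
\item[(A)] Add an integer $p\ge0$ to all $P_i$. This adds $lp$ to $\lambda_l$.
\item[(B)] Adjoin an index with $P=0$ and an arbitrary $\xi$. This replaces $\Theta_l$ by $\min(\Theta_l,\Theta_{l-2}+\xi)$, where undefined terms are $+\infty$. If $\lambda$ is nondecreasing, then $\xi$ is inserted in order into its even and its odd subsequence. Equivalently, two copies of $\xi$ are inserted in order into $\lambda$.
\end{itemize}
Starting from $N=0$, these operations generate all data with $P_i\ge0$, so $\lambda$ is always nondecreasing. They also generate every nondecreasing sequence of even length. Indeed, subtract $lp$ from $\lambda_l$, where $p$ is the smallest gap, delete two equal neighbours, and use induction. A final application of (A) with $p=1$ proves the claim.

Next we show that $T_M$ acts on unit states by $\xi_i\mapsto\xi_i+\min(P_i,M)$. Put $p_i=i\,\rme^{-P_i/\epsilon}$ and $\nu_i=\rme^{-\xi_i/\epsilon}$; the $p_i$ are distinct for small $\epsilon$. By the Cauchy--Binet formula, the Hankel determinants
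\[
 \theta_{2m+e}=\det\Bigl(\sum_i\nu_ip_i^{e+k+k'}\Bigr)_{0\le k,k'<m}
 =\sum_{|S|=m}\prod_{i\in S}\nu_ip_i^e\prod_{\substack{i,k\in S\\i<k}}(p_i-p_k)^2
\]
satisfy $-\epsilon\log\theta_l\to\Theta_l[\xi]$.

We use two classical facts on orthogonal polynomials (see \cite[section 2]{MT13}). First, for $x_l=\theta_{l+2}/\theta_l$, the polynomial $\varphi_{2m+e}$ in the proof of Theorem \ref{th:det} is the monic orthogonal polynomial of degree $m$ for the weights $\nu_ip_i^e$ at the points $p_i$. For $m=N$ it is $\prod_i(p-p_i)$. Second, $\pi_l=\tilde\theta_l/\theta_l$, where $\tilde\theta_l$ is formed from the weights $(p_i+\mu)\nu_i$.

By \eqref{eq:rho}, $\tilde x_l=\tilde\theta_{l+2}/\tilde\theta_l$. The limit with $\mu=\rme^{-M/\epsilon}$ gives the stated action of $T_M$.

By Theorem \ref{th:red}(i), the data $(P,\Xi)$ define a state $u^{(0)}$ through $\eta^{(0)}(0)$, and every state arises in this way. By parts (i) and (ii), the function \eqref{eq:Theta} of $u^{(t)}$ is the one in the statement. Part (iii), in which now $h=l+1$, gives the formulas for $b_l$ and $X_l$.
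\end{proof}

\begin{remark}\label{rem:mKdV}
When the test is dropped, \eqref{eq:one} is the ultradiscrete limit of
\[
 w_m=\ell_{m-1}c_{m-1},\qquad c_m=\frac{1+w_m/k_m}{1+w_m/\mu},\qquad\ell'_l=\ell_lc_l/c_{l+2},
\]
where $k_m=\rme^{-\kappa_m/\epsilon}$. If $\kappa^{(t)}_m$ depends only on $m+t$, then elimination of $\ell$ and $c$ gives the lattice solved in \cite[section 3.2]{MT13}. Orbits of the BBS need not have this property. For example, let $M=1$ and let a soliton fill three unit boxes followed by a box of capacity $2$. Then $\kappa'_0=1$ and $\kappa_1=2$. Theorem \ref{th:sol} avoids the restriction by treating the box index $j$ as a second time variable and evaluating the determinants at $j=b^{(t)}_l$.
\end{remark}

\subsection{Conserved quantities}

For $0\le i<k<2N$, put
\[
 d(i,k)=\sum_{l=i}^{k-1}L_l-\sum_{l=i+1}^{k-1}\kappa_l.
\]
By \eqref{eq:dict}, this depends only on the variables $Q_n$, $E_n$, $K_n$ and $\Lambda_n$ of \cite{M12}.

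\begin{theorem}\label{th:cons}
For arbitrary capacities and $1\le n\le N$, the quantity
\[
 H_n=\min_{i_1<k_1<i_2<k_2<\dots<i_n<k_n}\bigl(d(i_1,k_1)+\dots+d(i_n,k_n)\bigr)
\]
is conserved by every $T_M$. In the notation of Theorem \ref{th:sol}, $H_n=P_1+\dots+P_n$.
\end{theorem}

For capacity one these are the conserved quantities of \cite{NTT}. In general the terms $\kappa_l$ matter. For $\Delta=5$, the state with $1,2,2,1$ balls in consecutive boxes has $L=(3,6,3)$, but $H_1=d(0,3)=2$.

\begin{proof}
We show that $H_n$ is invariant under the exchange of two adjacent boxes of capacities $M$ and $\Delta$. There is nothing to prove if they contain no boundary.

Suppose that they contain one boundary $l$, at distance $y$ from their left edge. By Lemma \ref{lem:ex}, it does not move. Its capacity $\kappa_l$ can change only if $y\ge\max(M,\Delta)$ or $y<\min(M,\Delta)$. For $i<l<k$ we have
\[
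 d(i,k)=d(i,l)+d(l,k)-\kappa_l.
\]
Different boundaries lie in different boxes, so $d(i,l)\ge y$ and $d(l,k)\ge M+\Delta-y$. Hence $d(i,k)\ge d(l,k)$ in the first case and $d(i,k)\ge d(i,l)$ in the second, both before and after the exchange. Pairs with $i<l<k$ can therefore be omitted from the minimum. The other pairs do not involve $\kappa_l$.

Suppose that the boxes contain two boundaries $l$ and $l+1$, and put $w=L_l$. By Lemma \ref{lem:ex}, both positions decrease by $c=\max(M,w)-\max(\Delta,w)$, and $(\kappa_l,\kappa_{l+1})=(M,\Delta)$ becomes $(\Delta,M)$. Write $d(i,k)=F_k-G_i$, where
\[
 F_k=X_k-\sum_{m<k}\kappa_m,\qquad G_i=X_i-\sum_{m\le i}\kappa_m.
\]
Only the $F$ and $G$ with index $l$ or $l+1$ can change. Fix the indices outside $\{l,l+1\}$ in the minimum defining $H_n$. If both $l$ and $l+1$ are used, they contribute $w$ or $M+\Delta-w$, and these are unchanged. If exactly one is used, the best choice contributes $\min(F_l,F_{l+1})$ or $-\max(G_l,G_{l+1})$. Up to unchanged terms, these are
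\[
 X_{l+1}-\max(\kappa_l,w)\qquad\text{and}\qquad-X_l-\max(\kappa_{l+1},w).
\]
Both are unchanged, by the value of $c$.

Thus $H_n$ is conserved by $T_M$, and it has the same value for $u$ and for $\eta(0)$. For a unit state, $d(i,k)\ge d(i,i+1)$. So $H_n$ is the least sum of $n$ gaps $\lambda_l-\lambda_{l-1}$ with pairwise nonadjacent indices $l$.

Finally, in the proof of Theorem \ref{th:sol} we have $\pi_{2N}=\prod_i(p_i+\mu)$. By \eqref{eq:pi}, the coefficient of $\mu^{N-n}$ in $\pi_{2N}$ is the sum of all products of $n$ numbers $a_l=x_l/x_{l-1}$ with pairwise nonadjacent indices. The ultradiscrete limit of this coefficient gives $H_n=P_1+\dots+P_n$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have obtained a finite Toda representation of the BBS with all three extensions and no restriction on the capacities. In the setting of \cite{M12}, the equation with variable box capacity is integrable in an explicit sense. It has $N$ conserved quantities which determine the soliton amplitudes, and every orbit is given by ultradiscrete limits of Hankel determinants whose phases are linear in the time flows.

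Two limitations should be stated. First, our determinants solve the discrete system \eqref{eq:disc} in the two directions $t$ and $j$, and the Toda variables are read from them along the boxes $b^{(t)}_l$. We do not claim determinant solutions of the term-by-term lift in Remark \ref{rem:mKdV} for an arbitrary array of parameters $\kappa^{(t)}_m$. Second, for $r\ge2$ we have not evaluated the limit in Theorem \ref{th:det} in a closed form like \eqref{eq:tau}, and we have not found the analogue of Theorem \ref{th:cons}. The nested tau functions of \cite{KSY} are a natural starting point for both problems.

\end{document}
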